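\documentclass[lettersize,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{A Cut Condition for Optimal\\ Quantum Network Tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The noise on a link must be measured before a quantum network can adapt to it, and users usually have access only to the edge of the network. Quantum Network Tomography (QNT) estimates link noise under this restriction. We determine when the restriction costs almost no precision, for arbitrary topologies and Pauli links. Define the load of a network as the largest ratio, over sets of intermediate nodes, between the error entropy of the links touching the set and the number of links leaving it. For load below one, we give a stabilizer probe whose Fisher information matrix is at least $1-e^{-\Omega(d)}$ times that of direct access to every link, where $d$ is the minimum degree. This bound does not depend on the size or depth of the network. With $m$ links and large enough $d$, all links are estimated to accuracy $\epsilon$ from $O(\epsilon^{-2}\log m)$ probes. For load above one, every protocol that uses each link once per probe loses a constant factor, even with adaptivity and collective measurements. An explicit probe is also asymptotically optimal at low noise on all trees of bounded degree at least five.
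\end{abstract}

\section{Introduction}

A quantum network can route around a noisy link, or tune a decoder to it, only after the noise on that link is known. Most links are out of the users' reach. Quantum Network Tomography (QNT) addresses this by distributing states across the network and inferring link parameters from measurements at the end-nodes.

Guedes de Andrade et al.\ introduced QNT for stars with bit-flip links~\cite{multi,flip}. In~\cite{qnt} they extended their Multicast protocol to depolarizing stars and evaluated its Quantum Cram\'er-Rao Bound (QCRB) numerically. They left open general Pauli links, general topologies and adaptive protocols, and noted that optimizing over all distribution circuits is intractable in general.

Much has since been learned about identifiability. Mergecast with progressive etching identifies Pauli links in general topologies~\cite{merge}, and distillation statistics can serve the same purpose~\cite{free}. Raghunadhan et al.\ treat monitor placement~\cite{monitor} and imperfect swaps and memories~\cite{nonideal} for depolarizing links. These works analyze particular probes, built from paths that join a link to the end-nodes. The signal of a path decays geometrically with its length~\cite{coexist}. To our knowledge, no QNT protocol has been shown to approach the best possible precision in a general topology.

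We compare end-to-end estimation with direct access, in which each link is measured separately from both of its ends. The comparison is governed by one number, the \emph{load} $\kappa$: the largest number of bits of error entropy that a set of intermediate nodes has to export per link leaving the set. Our contributions are as follows.
\begin{itemize}
\item We define a probe, \emph{Hashcast}, that comes within a factor $1+e^{-\Omega(d)}$ of direct access for all parameters simultaneously when $\kappa<1$. Here $d$ is the minimum degree of an intermediate node (Theorem~\ref{thm:qcrb}). We also give a finite-sample guarantee (Theorem~\ref{thm:finite}). Neither bound deteriorates with depth.
\item We give a deterministic probe that is asymptotically optimal at low noise on trees of bounded degree at least five (Theorem~\ref{thm:ring}). This includes the stars with five to seven links studied in~\cite{qnt}.
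\item We prove that every protocol in our model loses a constant factor when $\kappa>1$, and at least a factor $\kappa/2$. We also show that the excess over direct access cannot decay faster than exponentially in $d$ (Theorem~\ref{thm:converse}). Thus $\kappa=1$ is a sharp threshold for networks of large degree (Corollary~\ref{cor:threshold}).
\end{itemize}

The probe combines entanglement hashing~\cite{bdsw} with random stabilizer tensor networks~\cite{rtn}. The cut condition parallels the one for sending correlated classical sources over networks~\cite{han,ho}. Estimating Pauli noise from syndromes is also well established. Wagner et al.\ studied its identifiability~\cite{wagner2} and compared its Cram\'er-Rao bound numerically with that of observing the errors~\cite{wagner1}. Sample bounds for codes with sparse checks appear in~\cite{xiao,zheng}. In QNT every check must reach the end-nodes, so the checks that involve a deep link cannot be sparse. We therefore work with the undetected errors, which do break into local clusters. We use cluster counting as in~\cite{kp} and an exchange of disagreement clusters as in~\cite{vdb}.

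\section{Quantum Network Tomography}

\subsection{Networks and their load}

A network is a finite loopless graph whose vertices are end-nodes and intermediate nodes. Let $V$ be the set of intermediate nodes and $E$ the set of links. Every link has an endpoint in $V$, and every node has a path to an end-node. Let $E_v$ be the set of links at $v$, and put $d_v=|E_v|$ and $d=\min_{v\in V}d_v$.

For nonempty $W\subseteq V$, let $\partial W$, $E(W)$ and $T(W)$ be the sets of links with exactly one, two, and at least one endpoint in $W$. With $\vol W=\sum_{v\in W}d_v$,
\begin{equation}\label{eq:vol}
\begin{gathered}
\vol W=2|E(W)|+|\partial W|,\\
\tfrac12\vol W\le |T(W)|\le \vol W .
\end{gathered}
\end{equation}
Connectedness of $W$ refers to the subgraph it induces. Distinct components $C$ of a set have disjoint link sets $T(C)$.

We label the Pauli operators $\sigma_b$ by $b\in\FF:=\mathbb{Z}_2^2$, with $\sigma_0$ the identity. The symplectic form $[b,c]$ is $0$ if $\sigma_b$ and $\sigma_c$ commute and $1$ otherwise. Both notations extend to strings.

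Link $e$ applies $\sigma_{a_e}$, where $a_e$ has an unknown law $p_e$, independently across links and uses. Write $p(a)=\prod_e p_e(a_e)$ and $\mu=\min_{e,b}p_e(b)\le 1/4$. We assume $\mu>0$ unless stated otherwise. Let $h_e$ be the entropy of $p_e$ in bits, and let $H(W)=\sum_{e\in T(W)}h_e$. The \emph{load} and the \emph{margin} are
\begin{equation}
\kappa=\max_W\frac{H(W)}{|\partial W|},\qquad
\gamma=\min_W\frac{|\partial W|-H(W)}{|T(W)|}.
\end{equation}
Note that $\gamma\le1$, and that $\gamma>0$ exactly when $\kappa<1$.

\subsection{Assumptions}

We use one model for one-way and two-way networks. Systems are finite dimensional and measurements have finitely many outcomes.
\begin{enumerate}
\item \textbf{\textit{Ideal nodes.}} As in~\cite{qnt}, the topology is known, nodes run any requested circuit without error, and loss is ignored.
\item \textbf{\textit{One use of each link per probe.}} In a probe, link $e$ supplies one Bell pair with the error $\sigma_{a_e}$ on one half. The nodes start with nothing else in common. They run a finite protocol of local operations and public messages, after which the intermediate nodes discard their systems.
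\item \textbf{\textit{Blind messages.}} The law of the public transcript does not depend on $p$.
\item \textbf{\textit{Cooperating end-nodes.}} The end-nodes act as one party, as in the global measurements of~\cite{qnt}. The output of a probe is their state together with the transcript. They may store outputs, measure them collectively, and choose each probe from earlier measurement results.
\end{enumerate}

Assumption 3 makes precise the rule that intermediate nodes contribute no measurement data. It permits entanglement swapping along a path, whose outcomes are uniform. It also permits every one-way circuit that uses each link at most once, such as Multicast or Mergecast. Indeed, teleporting through the noisy pair reproduces the Pauli link~\cite{bb}, and teleportation outcomes are uniform.

Some restriction like Assumption 2 is needed. Without it, intermediate nodes could characterize their own links and send the results out under an error-correcting code.

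\subsection{Evaluating estimation performance}

With direct access, a Bell measurement reveals $a_e$. Its Fisher information matrix $J$ is given by
\[
u^{\top}Ju=\sum_{e}\sum_b \frac{u_e(b)^2}{p_e(b)},\qquad \sum_b u_e(b)=0 .
\]
This is also the quantum Fisher information matrix of the noisy pairs. By monotonicity, no protocol extracts more than $J$ per probe~\cite{fi,pl}.

For an $N$-probe protocol with an estimator $\hat p$ that is locally unbiased at $p$, define the \emph{overhead}
\begin{equation}
R=\max_{e,b}\frac{N\Var \hat p_e(b)}{p_e(b)\,(1-p_e(b))}\ \ge 1 .
\end{equation}
Direct access has $R=1$. Let $R^*$ be the infimum of $R$ over all $N$, protocols and estimators in our model.

Suppose a probe and a measurement have Fisher matrix $F\succeq(1-\eta)J$ with $\eta<1$. Adding $F^{-1}$ times the score to $p$ gives a locally unbiased estimator with covariance $F^{-1}\preceq J^{-1}/(1-\eta)$, so $R^*\le1/(1-\eta)$. The matrix inequality also passes to every submodel, such as depolarizing links.

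\subsection{Multicast on depolarizing stars}\label{sec:multicast}

As a baseline, take a star with $n$ depolarizing links, evaluated at the point where all error probabilities equal $\theta$. Direct access has QCRB (trace of the inverse Fisher matrix) $n\theta(1-\theta)$.

Both Multicast states of~\cite{qnt} are functions of the $n$ bit-flip indicators and the parity of the phase flips. Each indicator has mean $2\theta/3$ and carries information $2/(\theta(3-2\theta))$ about its link. Given the indicators, the parity is uniform unless all of them vanish, because $X$ and $Y$ errors are equally likely. The parity therefore adds a matrix of rank at most one. By eigenvalue interlacing, the QCRB of Multicast is at least $(n-1)\theta(3-2\theta)/2$. This exceeds direct access by a factor of at least
\begin{equation}\label{eq:multicast}
\Big(1-\frac1n\Big)\frac{3-2\theta}{2-2\theta}\ \ge\ \frac32\Big(1-\frac1n\Big).
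\end{equation}

\section{Tomography of Pauli Networks}

Each $v\in V$ is assigned a Lagrangian subspace $L_v\subset\FF^{E_v}$, that is, the labels of a maximal commuting group of Pauli operators on its $d_v$ qubits. The node measures this group and announces the outcome.

Let $\LL=\bigoplus_vL_v$. For $g\in\bigoplus_v\FF^{E_v}$, put $\supp g=\{v:g_v\ne0\}$. Define $\pi g\in\FF^E$ by letting $(\pi g)_e$ be the sum of the entries that the intermediate endpoints of $e$ assign to $e$. We call $L=(L_v)$ \emph{admissible} if $\pi$ is injective on $\LL$, and we write $S=\pi(\LL)$.

\begin{lemma}\label{lem:probe}
If $L$ is admissible, the announcements are uniformly distributed, and one stabilizer measurement at the end-nodes reveals the coset $a+S$.
\end{lemma}
\begin{proof}
On the pair of link $e$, the operator $\sigma_b\otimes\sigma_c$ has mean zero if $b\ne c$. If $b=c$, it has the definite value $(-1)^{[b,a_e]}$, up to a known sign.

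A nontrivial product of the operators measured by the intermediate nodes is labeled by some nonzero $g\in\LL$. Since $\pi g\ne0$, it acts by different Paulis on the two halves of some link, so its mean is zero. The announcements are therefore uniform.

Since $L_v^\perp=L_v$, we have $S^\perp=\{w\in\FF^E: w|_{E_v}\in L_v\text{ for all }v\}$. For $w\in S^\perp$, the operator $\bigotimes_e\sigma_{w_e}\otimes\sigma_{w_e}$ has the value $(-1)^{[w,a]}$ up to a known sign. Its factors at the intermediate nodes have been measured and announced. The full operators commute and so do those factors, so the factors at the end-nodes commute as well. Measuring them yields $[w,a]$ for all $w\in S^\perp$, which determines $a+S$.
\end{proof}

Often no intermediate measurement is needed. Order $V$, and direct every link toward the later node or toward the end-node.

\begin{lemma}\label{lem:oneway}
Suppose no $L_v$ has a nonzero element supported on the incoming links of $v$. Then $L$ is admissible, and a one-way circuit of Clifford isometries reveals $a+S$.
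\end{lemma}
\begin{proof}
If $g\in\LL$ is nonzero and $\pi g=0$, then at the last node $v$ of $\supp g$ the vector $g_v$ vanishes on all outgoing links. This contradicts the hypothesis.

By the hypothesis, a stabilizer state of $L_v$ is maximally mixed on the incoming links. It is thus the Choi state of a Clifford isometry $U_v$ from incoming to outgoing links, and $U_v^\dagger\sigma_cU_v=\pm\sigma_b$ for $(b,c)\in L_v$. Let each node apply $U_v$. For $w\in S^\perp$, pull the end-node observable $\sigma_{w|_{\partial V}}$ back through the circuit. It passes each link $e$ as $\sigma_{w_e}$ and acquires the sign $(-1)^{[w_e,a_e]}$ there. Its value is $(-1)^{[w,a]}$ up to a known sign.
\end{proof}

Call a network \emph{layered} if $V$ has an order in which fewer than half of the links at each node are incoming. Trees with $d\ge3$ are layered. So is every network with $\kappa<1$ and all $h_e\ge2/3$. In that case $|\partial W|>2|E(W)|$ for every $W$, so some node of $W$ has fewer than half of its links in $E(W)$. Starting from $W=V$, place such a node last and recurse.

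For each probe, \emph{Hashcast} draws the $L_v$ independently and uniformly, conditioned on admissibility. On a layered network, \emph{one-way Hashcast} conditions on the hypothesis of Lemma~\ref{lem:oneway} instead. The draw is public and does not depend on $p$. Theorems~\ref{thm:qcrb} and~\ref{thm:finite} hold for both versions.

\subsection{Information lost to undetected errors}

For a product law $q$ of full support and a nonempty $W\subseteq V$, define
\begin{equation}
\Lambda^q_W(a)=\sum_{g\in\LL:\ \supp g=W}\frac{q(a+\pi g)}{q(a)} .
\end{equation}
This is the relative weight of the error patterns that are confused with $a$ through the nodes of $W$. The next lemma bounds the whole matrix of lost information by a sum over connected sets.

\begin{lemma}\label{lem:swap}
Let $L$ be admissible, and let $F_L$ be the Fisher matrix of $a+S$. For every direction $u$,
\[
u^\top(J-F_L)u\le\sum_e\eta_e(L)\sum_b\frac{u_e(b)^2}{p_e(b)},
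\]
where
\[
\eta_e(L)=\frac1\mu\sum_{\substack{W\text{ connected}\\ e\in T(W)}}|T(W)|\;\EE_{a\sim p}\min\{1,\Lambda^p_W(a)\}.
\]
\end{lemma}
\begin{proof}
Let $f_e=u_e/p_e$ and $f(a)=\sum_ef_e(a_e)$. The score of the coset in direction $u$ is $\EE[f\mid a+S]$. Hence $u^\top(J-F_L)u=\EE\Var(f\mid a+S)$, which is the missing-information identity of~\cite{louis}.

Draw $a'$ from the posterior given the coset, conditionally independently of $a$. Then
\[
u^\top(J-F_L)u=\tfrac12\EE\,(f(a)-f(a'))^2 .
\]
There is a unique $g\in\LL$ with $a'=a+\pi g$, and the pair $(a,g)$ has probability $p(a)p(a+\pi g)/p(a+S)$. We have $f(a)-f(a')=\sum_CX_C$, where $C$ runs over the components of $\supp g$ and
\[
X_C=\sum_{e\in T(C)}\big(f_e(a_e)-f_e(a'_e)\big).
\]

Fix $g$ and $C$. The involution $a\mapsto a+\pi(g|_C)$ exchanges $a$ and $a'$ on $T(C)$ and changes neither elsewhere. It preserves the coset and the product $p(a)p(a')$, so it preserves the probability. It negates $X_C$ and fixes every other $X_{C'}$. All cross terms therefore have mean zero, and
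\[
u^\top(J-F_L)u=\tfrac12\EE\sum_CX_C^2 .
\]
For $b\ne b'$ we have $(f_e(b)-f_e(b'))^2\le(2/\mu)\EE f_e^2$. By Cauchy--Schwarz,
\[
\tfrac12X_C^2\le\frac{|T(C)|}{\mu}\sum_{e\in T(C)}\EE f_e^2 ,
\]
and $\EE f_e^2=\sum_bu_e(b)^2/p_e(b)$.

It remains to bound the probability, given $a$, that $W$ is a component of $\supp g$. On that event $g=g_1+g_2$, where $\supp g_1=W$ and $\pi g_2$ vanishes on $T(W)$. Thus
\[
p(a+\pi g)=p(a+\pi g_2)\,\frac{p(a+\pi g_1)}{p(a)} .
\]
The sum of $p(a+\pi g_2)$ over $g_2$ is at most $p(a+S)$, by injectivity. So the probability is at most $\min\{1,\Lambda^p_W(a)\}$.
\end{proof}

\subsection{Averaging over probes}

We need a count of connected sets that does not involve the maximum degree.

\begin{lemma}\label{lem:count}
Let $c,s>0$ satisfy $ce^{-sd/2}\le s/2$. For every $v\in V$,
\[
Z_v:=\sum_{W\ni v\text{ connected}}c^{|W|}e^{-s\vol W}\le ce^{-sd/2}.
\]
\end{lemma}
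\begin{proof}
Let $Z_v^{(k)}$ be the sum restricted to $|W|\le k$, so that $Z_v^{(0)}=0$. Each component of $W\setminus\{v\}$ contains a neighbor of $v$, and distinct components contain distinct neighbors. By induction on $k$,
\begin{align*}
Z_v^{(k+1)}&\le ce^{-sd_v}\prod_{v'\sim v}\big(1+Z_{v'}^{(k)}\big)\\
&\le ce^{-sd_v}e^{sd_v/2}\le ce^{-sd/2}.\qedhere
\end{align*}
\end{proof}

We use the following form of the Lov\'asz local lemma~\cite[Thm.~1.1]{hss}. Let finitely many bad events $B$ be determined by independent variables. For any event $A$, let $\Gamma(A)$ be the set of other bad events that share a variable with $A$. Suppose numbers $x_B\in(0,1)$ satisfy $\Pr(B)\le x_B\prod_{B'\in\Gamma(B)}(1-x_{B'})$. Then with positive probability no bad event occurs. Conditioning on this multiplies the probability of any event $A$ by at most $\prod_{B\in\Gamma(A)}(1-x_B)^{-1}$.

\begin{lemma}\label{lem:average}
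Let $q$ be a product law of full support with margin $\gamma>0$. Put $\beta=\gamma/6$ and $t=\gamma^2/72$, and suppose $e^{-td/2}\le t/4$. Then Hashcast is well defined, and for all nonempty $W$ and all $a$,
\begin{equation}\label{eq:pointwise}
\EE_L\min\{1,\Lambda_W^q(a)\}\le2^{|W|-\beta|\partial W|}\prod_{e\in T(W)}q_e(a_e)^{-\beta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:moment}
2^{-\beta|\partial W|}\prod_{e\in T(W)}\sum_bq_e(b)^{1-\beta}\le e^{-4t|T(W)|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\EE_0$ and $\Pr_0$ refer to independent uniform Lagrangians. The symplectic group is transitive on nonzero vectors. Hence a fixed nonzero vector lies in $L_v$ with probability $(2^{d_v}-1)/(4^{d_v}-1)=1/(2^{d_v}+1)$.

\emph{Step 1: conditioning.} We claim that every nonnegative function $\Psi$ of $(L_v)_{v\in W}$ satisfies
\begin{equation}\label{eq:spread}
\EE_L\Psi\le2^{|W|}\,\EE_0\Psi .
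\end{equation}
In the one-way version, a node with $i<d_v/2$ incoming links violates its condition with probability at most $4^i/(2^{d_v}+1)\le1/2$. The nodes are conditioned separately, so \eqref{eq:spread} follows.

In the general version, for connected $U$ let $B_U$ be the event that some $g\in\LL$ has $\supp g=U$ and $\pi g=0$. The restriction of a kernel element to a component of its support is again a kernel element. So $L$ is admissible exactly when no $B_U$ occurs. There are at most $4^{|E(U)|}$ candidates for $g$, and \eqref{eq:vol} gives
\[
\Pr\nolimits_0(B_U)\le2^{-|\partial U|}\le2^{-\gamma|T(U)|}\le e^{-t\vol U}.
\]
Put $x_U=2^{|U|}e^{-t\vol U}$. Lemma~\ref{lem:count} gives $\sum_{U\ni v}x_U\le1/2$ for each $v$. Therefore $\prod_{U\cap W\ne\emptyset}(1-x_U)\ge2^{-|W|}$ for every $W$. This verifies the hypothesis of the local lemma, and its conclusion gives \eqref{eq:spread}.

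\emph{Step 2: proof of \eqref{eq:pointwise}.} The map $\pi$ from $\bigoplus_{v\in W}\FF^{E_v}$ onto $\FF^{T(W)}$ is $4^{|E(W)|}$-to-one. A given $g$ with support $W$ lies in $\LL$ with probability at most $2^{-\vol W}$. Summing over $g$ gives
\[
\EE_0\Lambda_W^q(a)\le2^{-|\partial W|}\prod_{e\in T(W)}q_e(a_e)^{-1}.
\]
Now use $\min\{1,\Lambda\}\le\Lambda^\beta$, as in Gallager's bound~\cite{gallager}, followed by \eqref{eq:spread} and Jensen's inequality.

\emph{Step 3: proof of \eqref{eq:moment}.} We have $e^y\le1+y+y^2e^y/2$ for $y\ge0$, and $z^{3/4}\ln^2z\le1$ on $(0,1]$. Since $\beta\le1/4$, these give
\[
\sum_bq_e(b)^{1-\beta}\le1+\beta h_e\ln2+2\beta^2\le2^{\beta h_e+3\beta^2},
\]
where $h_e$ is the entropy of $q_e$. The left side of \eqref{eq:moment} is thus at most $2^{(-\beta\gamma+3\beta^2)|T(W)|}=2^{-\gamma^2|T(W)|/12}$. Finally, $(\ln2)/12>1/18$.
\end{proof}

\subsection{Estimation performance}

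\subsubsection{QCRB}

\begin{theorem}\label{thm:qcrb}
Suppose $p$ has margin $\gamma>0$ and
\[
\eta:=\frac{72}{\mu\gamma^2}\,e^{-\gamma^2d/144}<1 .
\]
Then the Fisher matrix of one Hashcast probe satisfies
\[
(1-\eta)J\preceq F\preceq J .
\]
In particular, $R^*\le1/(1-\eta)$.
\end{theorem}
\begin{proof}
With $t=\gamma^2/72$ we have $\eta=e^{-td/2}/(\mu t)$. Since $\eta<1$ and $\mu\le1/4$, Lemma~\ref{lem:average} applies with $q=p$. The draw of $L$ is public and independent of $p$, so $F=\EE_LF_L$. By \eqref{eq:pointwise} and \eqref{eq:moment},
\[
\EE_L\eta_e(L)\le\frac1\mu\sum_{\substack{W\text{ connected}\\ e\in T(W)}}|T(W)|\,2^{|W|}e^{-4t|T(W)|}.
\]
We have $ye^{-2ty}\le1/(4t)$ for $y\ge0$, and $e^{-2t|T(W)|}\le e^{-t\vol W}$ by \eqref{eq:vol}. Each $W$ in the sum contains one of the at most two intermediate endpoints of $e$. Lemma~\ref{lem:count} with $c=2$ and $s=t$ now gives
\[
\EE_L\eta_e(L)\le\frac{1}{4\mu t}\cdot2\cdot2e^{-td/2}=\eta .
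\]
Lemma~\ref{lem:swap} completes the proof.
\end{proof}

This precision can be attained without knowing $p$. Suppose every link is error-free with probability above $1/2$. The Pauli eigenvalues $\lambda_e(c)=\sum_bp_e(b)(-1)^{[b,c]}$ are then positive. Given $L$, the Fourier coefficients of the law of the coset are $\prod_e\lambda_e(w_e)$ for $w\in S^\perp$.

If another parameter with positive eigenvalues $\lambda'$ gave the same law of the data, the law would be constant along the curve $\lambda^{1-s}(\lambda')^s$. This would make $F$ singular at $p$. Hence $p$ is identifiable among all parameters with positive eigenvalues. Maximum likelihood over a compact set of such parameters, with $p$ in its interior, is then consistent and asymptotically normal with covariance $F^{-1}/N$~\cite[Ch.~5]{vdv}.

For a depolarizing star, $\gamma=1-h$, where $h$ is the entropy of one link. The margin is positive for $\theta$ below the hashing point, approximately $0.189$~\cite{bdsw}. In this range the ratio to direct access tends to one exponentially fast in $n$, while for Multicast it obeys \eqref{eq:multicast}.

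\subsubsection{Finite samples}

Suppose we know only upper bounds $\theta_e\in(0,3/4)$ on the error probabilities. Let $\Theta$ be the set of all $p$ with $1-p_e(0)\le\theta_e$ for every $e$; zero probabilities are allowed here. Let $q$ be the product of depolarizing laws with error probabilities $\theta_e$.

Decode each observed coset to its element $\hat a$ of largest $q$-probability, breaking ties lexicographically. Let $M(p)$ list the probabilities $\Pr_p(\hat a_e=b)$, and let $\hat M$ list their empirical frequencies over $N$ probes. Put $\|u\|=\max_e\|u_e\|_1$, and let $\hat p$ minimize $\|M(\cdot)-\hat M\|$ over $\Theta$.

\begin{theorem}\label{thm:finite}
Let $\gamma>0$ and $\mu$ be the margin and the smallest single-link probability of $q$. Suppose
\[
d\ge\frac{288}{\gamma^2}\ln\frac{4608}{\mu\gamma^2},\qquad
N\ge\frac{32}{\epsilon^2}\ln\frac{14|E|}{\delta}.
\]
Then for every $p\in\Theta$, we have $\|\hat p-p\|\le\epsilon$ with probability at least $1-\delta$.
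\end{theorem}
\begin{proof}
With $t=\gamma^2/72$, the degree condition reads $e^{-td/4}\le\mu t/64$, so Lemma~\ref{lem:average} applies. We show that for all $p,p'\in\Theta$,
\begin{equation}\label{eq:lip}
\|M(p)-M(p')-(p-p')\|\le\tfrac12\|p-p'\|.
\end{equation}
This implies $\|\hat p-p\|\le2\|M(\hat p)-M(p)\|\le4\|\hat M-M(p)\|$. Hoeffding's inequality, applied to the $14$ nontrivial subsets of $\FF$ on each link, then proves the theorem.

Let $\mathbf 1_b\in\mathbb{R}^4$ be the indicator vector of $b$, and put $r_e(a)=\mathbf 1_{\hat a_e}-\mathbf 1_{a_e}$. Then $M_e(p)-p_e=\EE r_e$. Change $p$ into $p'$ one link at a time; all intermediate laws lie in $\Theta$. The step at link $f$ changes $\EE r_e$ by at most $2\|p-p'\|P_{ef}$ in $\ell_1$ norm. Here $P_{ef}$ is the largest value of $\Pr(r_e(a)\ne r_e(a'))$, where $a$ and $a'$ take fixed values on $f$ and share a random pattern, with law from $\Theta$, on the other links. It suffices to show $\sum_fP_{ef}\le1/4$.

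Write the two decoded patterns as $a+\pi g$ and $a'+\pi g'$. Let $W$ be a component of $\supp g\cup\supp g'$. Among the elements of $\LL$ supported in $W$, the restriction $g|_W$ is the unique optimum of the decoding problem on $T(W)$ for $a$. The same holds for $g'|_W$ and $a'$. If $f\notin T(W)$, the two problems coincide, so $g|_W=g'|_W$. Hence $r_e(a)\ne r_e(a')$ requires a component $W$ with $e,f\in T(W)$.

For such a $W$, one of the sets $W\cap\supp g$ and $W\cap\supp g'$ has volume at least $\frac12\vol W$. Call it $U$, and suppose it is the first. It is a union of components of $\supp g$. Optimality of $g$ therefore gives $q(a+\pi(g|_U))\ge q(a)$, so $\Lambda_U^q(a)\ge1$.

We bound the probability of this event, for a fixed $U$, by \eqref{eq:pointwise}. The function $q_{e'}^{-\beta}$ is constant on the three errors and smaller at $0$. Its mean under any law allowed by $\Theta$ is thus at most $\sum_bq_{e'}(b)^{1-\beta}$. Fixing the value on $f$ costs at most a further factor $1/\mu$. By \eqref{eq:moment} and \eqref{eq:vol}, the probability is at most
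\[
\mu^{-1}2^{|U|}e^{-4t|T(U)|}\le\mu^{-1}2^{|W|}e^{-t\vol W}.
\]
Sum over the two patterns, the subsets $U\subseteq W$, and the at most $\vol W$ links $f\in T(W)$. Using $ye^{-ty/2}\le1/t$, and Lemma~\ref{lem:count} with $c=4$ and $s=t/2$, we get
\begin{align*}
\sum_fP_{ef}&\le\frac{2}{\mu t}\sum_{\substack{W\text{ connected}\\ e\in T(W)}}4^{|W|}e^{-\frac t2\vol W}\\
&\le\frac{16}{\mu t}e^{-td/4}\le\frac14 .\qedhere
\end{align*}
\end{proof}

\subsection{Trees of small degree}

The random construction needs large degrees. On trees at low noise, degree five suffices. The \emph{ring probe} takes $L_v$ to be the label space of the cycle graph state on $d_v$ qubits, which is generated by the operators $Z_{i-1}X_iZ_{i+1}$.

For $d_v\ge5$, every nonzero element of $L_v$ has weight at least three. Indeed, one generator has weight three, a product of two has weight at least four, and a product of $k\ge3$ has $X$ or $Y$ in $k$ positions. Order the nodes by distance from a root, so that each has at most one incoming link. By Lemma~\ref{lem:oneway}, the ring probe is a one-way circuit.

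\begin{theorem}\label{thm:ring}
For each $\Delta$ there are $\theta_\Delta,C_\Delta>0$ with the following property. On every tree with $5\le d_v\le\Delta$ for all $v\in V$, if each link has error probability at most $\theta\le\theta_\Delta$, then the ring probe satisfies
\[
F\succeq\big(1-C_\Delta\theta^2/\mu\big)J .
\]
\end{theorem}
\begin{proof}
Let $g\in\LL$ have connected support $W$ with $|W|=k$, and let $z=\pi g$ have weight $w$. The set $W$ has $k-1$ internal links, each of which cancels at most two nonzero entries of $g$. Hence $k+2\le w\le\Delta k$.

For any $a$, one of $a$ and $a+z$ has errors on at least half of the $w$ links where $z\neq0$. Therefore
\[
\sum_a\min\{p(a),p(a+z)\}\le2\cdot2^w\theta^{\lceil w/2\rceil}\le2^{\Delta k+1}\theta^{\lceil k/2\rceil+1}.
\]
Summing over the at most $2^{\Delta k}$ choices of $g$ bounds $\EE\min\{1,\Lambda^p_W\}$. A node lies in at most $\Delta^{2k}$ connected sets of size $k$, since each such set is traced by a walk of length $2(k-1)$. With $A=\Delta^24^\Delta$, Lemma~\ref{lem:swap} applies with
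\[
\eta_e(L)\le\frac{4\Delta}{\mu}\sum_{k\ge1}kA^k\theta^{\lceil k/2\rceil+1}.
\]
For $\theta\le1/(2A^2)$ the sum is at most $16A^2\theta^2$.
\end{proof}

For identical depolarizing links $\mu=\theta/3$, so the ratio to direct access is $1+O(\theta)$, whatever the depth of the tree. On a star with $n\ge5$ links, the ratio for Multicast is at least $6/5$ for every $\theta$, by \eqref{eq:multicast}.

\section{Limits of End-to-End Estimation}

We now show that the cut condition is necessary. The first lemma is a variant of Holevo's bound for two-way communication (compare~\cite{cleve}). Let $O$ denote the output of a probe.

\begin{lemma}\label{lem:cut}
Fix a probe, a set $W$, and the errors outside $T(W)$. For any law of the errors $a_T$ on $T=T(W)$, the mutual information satisfies $I(a_T:O)\le|\partial W|$.
\end{lemma}
\begin{proof}
The probability of a transcript $\tau$ is a polynomial in $p$, and it is constant by Assumption 3. Letting $p$ tend to point masses shows that it has the same value $P(\tau)$ for every error pattern.

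Treat $W$ as one party and all other nodes as a second party. The second party holds $|\partial W|$ halves of the pairs on $\partial W$. Its remaining systems are in a fixed state, uncorrelated with the pairs on $T$. For each $\tau$ the protocol acts as a product of completely positive maps. The unnormalized output is therefore $\mathcal B_\tau(\xi_{\tau,a})$, where $\xi_{\tau,a}\succeq0$ acts on those $|\partial W|$ qubits and the map $\mathcal B_\tau$ does not depend on $a_T$.

Put $Y_\tau=\mathcal B_\tau^\dagger(\mathbb I)$. Then $\mathcal B_\tau(\xi)=\mathcal C_\tau(Y_\tau^{1/2}\xi Y_\tau^{1/2})$ for some channel $\mathcal C_\tau$, and $Y_\tau^{1/2}\xi_{\tau,a}Y_\tau^{1/2}$ has trace $P(\tau)$. So $\tau$ is independent of $a_T$, and given $\tau$ the output is a fixed channel applied to a state of $|\partial W|$ qubits. The claim follows by data processing.
\end{proof}

To convert Fisher information into mutual information, define
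\[
\varphi(x)=1+\frac{1-x}{x}\ln(1-x)=\sum_{k\ge1}\frac{x^k}{k(k+1)},\quad 0\le x\le1 .
\]
This function is convex and strictly increasing, with $\varphi(x)\ge x/2$ and $\varphi(1)=1$. The next proof starts from a standard integral representation of relative entropy; see~\cite{ns}.

\begin{lemma}\label{lem:phi}
Let $P,Q$ be distributions on a finite set with $P\le(1+m)Q$ and $\chi^2(P\|Q)=xm$, where $m>0$. Then $x\le1$ and $D(P\|Q)\ge\varphi(x)\ln(1+m)$, in nats.
\end{lemma}
\begin{proof}
Let $y=P/Q-1\in[-1,m]$, and take expectations under $Q$. Then $\EE y=0$ and $\EE y^2=xm$. From $\EE(m-y)(1+y)\ge0$ we get $x\le1$. From $\EE(m-y)(y+x)^2\ge0$ we get $\EE y^3\le xm(m-x)$. Hence, for $0\le s<1$,
\[
\EE\,(y-sxm)^2(1+sy)\le xm(1+sm)(1-sx).
\]
Since $\EE\,y(y-sxm)=xm$, Cauchy--Schwarz gives
\[
\EE\frac{y^2}{1+sy}\ge\frac{xm}{(1+sm)(1-sx)} .
\]
Taylor's formula for $s\mapsto\EE(1+sy)\ln(1+sy)$ now yields
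\begin{align*}
D(P\|Q)&=\int_0^1(1-s)\,\EE\frac{y^2}{1+sy}\,ds\\
&\ge\int_0^1\frac{m}{1+sm}\cdot\frac{x(1-s)}{1-sx}\,ds .
\end{align*}
Both factors are nonincreasing in $s$, and their integrals are $\ln(1+m)$ and $\varphi(x)$. Chebyshev's integral inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:converse}
In every network, the overhead of every protocol satisfies
\[
\kappa\,\varphi(1/R)\le1\qquad\text{and}\qquad R\ge1+\tfrac14(4\mu)^{2d}.
\]
In particular $R^*\ge\kappa/2$, and $R^*\ge1/\varphi^{-1}(1/\kappa)>1$ when $\kappa>1$.
\end{theorem}
\begin{proof}
\emph{One probe.} Let $\omega$ be the output state, and let $\omega_{e,b}$ be the output given $a_e=b$. Along the path $p_e\to(1-s)p_e+s\mathbf 1_b$, the output is $(1-s)\omega+s\omega_{e,b}$. Put $m=1/p_e(b)-1$, and write the quantum Fisher information of this path at $s=0$ as $x_{e,b}m$.

Some measurement attains this information~\cite{bc}. Its outcome laws $P$ on $\omega_{e,b}$ and $Q$ on $\omega$ satisfy $\chi^2(P\|Q)=x_{e,b}m$. They also satisfy $P\le(1+m)Q$, because $p_e(b)\omega_{e,b}\preceq\omega$. Lemma~\ref{lem:phi} and data processing give, in bits,
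\begin{align*}
I(a_e:O)&=\sum_bp_e(b)D(\omega_{e,b}\|\omega)\\
&\ge\sum_b\varphi(x_{e,b})\,p_e(b)\log_2\frac1{p_e(b)} .
\end{align*}
The errors are independent, so the chain rule gives, for $T=T(W)$,
\begin{equation}\label{eq:chain}
\sum_{e\in T}\sum_b\varphi(x_{e,b})\,p_e(b)\log_2\frac1{p_e(b)}\le I(a_T:O\mid a_{E\setminus T}).
\end{equation}
By Lemma~\ref{lem:cut}, the right side is at most $|\partial W|$.

\emph{Many probes.} Keep all measurement records in the state of the end-nodes. Quantum Fisher information is additive on product states, and it is averaged over a classical record, apart from the information in the record itself. Appending the output of the next probe therefore adds $m\,\EE x_{e,b}$ to the information along the path, where the mean is over the adaptive choice of probe. Measurements add nothing.

The total is thus at most $Nm\bar x_{e,b}$, where $\bar x_{e,b}$ is the average over the $N$ probes and their random choices. Along the path, $p_e(b)$ changes at rate $1-p_e(b)$. The QCRB gives
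\[
\Var\hat p_e(b)\ge\frac{p_e(b)(1-p_e(b))}{N\bar x_{e,b}},
\]
so $\bar x_{e,b}\ge1/R$. Average \eqref{eq:chain} over the probes. Since $\varphi$ is convex and increasing, we obtain $\varphi(1/R)H(W)\le|\partial W|$ for every $W$. This is the first inequality.

\emph{The degree bound.} Take $W=\{v\}$ with $d_v=d$. The law of $a_T$ is a mixture in which the uniform law has weight $(4\mu)^d$. Under the uniform law, Lemma~\ref{lem:cut} leaves a conditional entropy of at least $2d-d=d$ bits. By concavity of conditional entropy, the right side of \eqref{eq:chain} is at most $H(W)-d(4\mu)^d$.

Averaging as before and using $H(W)\le2d$ gives $1-\varphi(1/R)\ge\frac12(4\mu)^d$. In particular $R>1$, and
\[
1-\varphi(1/R)=(R-1)\ln\Big(1+\frac1{R-1}\Big)\le\sqrt{R-1}.
\]
This is the second inequality.
\end{proof}

\begin{corollary}\label{cor:threshold}
Consider any sequence of networks with $d\to\infty$ and $\mu$ bounded away from zero. If $\limsup\kappa<1$, then $R^*=1+e^{-\Theta(d)}$. If $\liminf\kappa>1$, then $\liminf R^*>1$.
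\end{corollary}
\begin{proof}
We have $h_e\ge-\log_2(1-3\mu)\ge3\mu$. So for $\kappa<1$ the margin satisfies $\gamma\ge3\mu(1/\kappa-1)$. Apply Theorems~\ref{thm:qcrb} and~\ref{thm:converse}. The lower bound on $R^*$ persists with $\mu$ replaced by any smaller positive constant.
\end{proof}

When all links have entropy $h$, the threshold is $h=\iota$, where $\iota=\min_W|\partial W|/|T(W)|$ depends only on the topology. A star has $\iota=1$. A tree of any depth has $\iota\ge1-1/(d-1)$, because $|E(W)|<|W|$.

For a topology with cycles, take a leaf-spine network in which each leaf switch is joined to $k$ end-nodes and to all $s$ spine switches. A set with $i$ leaf switches has $|E(W)|\le is$ and $|T(W)|\ge i(k+s)$, with equality for $W=V$. Hence $\iota=k/(k+s)$. At fixed link noise, adding spine switches can thus move the network across the threshold.

\section{Challenges and Open Problems}

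\subsection{Small degrees and overloaded networks}
The constants in Theorems~\ref{thm:qcrb} and~\ref{thm:finite} are not optimized, and they require degrees of a thousand or more. The noise level required by Theorem~\ref{thm:ring} is similarly conservative. Lemma~\ref{lem:swap} holds for every admissible probe and can be evaluated for specific designs. We have not determined the value of $R^*$ above the threshold.

\subsection{Measurement and computation}
Our probes use one joint stabilizer measurement at the end-nodes. The best precision with local measurements remains open. On a tree, the likelihood and the decoder can be computed by message passing, in time linear in $|V|$ and exponential in the maximum degree. We do not claim efficient estimators for general graphs.

\subsection{Other noise and access models}
Theorem~\ref{thm:converse} concerns the estimation of all three parameters of each link. If the links are promised to be depolarizing, our upper bounds still hold, but the necessary cut condition may be weaker. The theorem also does not cover probes that reuse a link, such as the cyclic probes of~\cite{nonideal}. Finally, the protocols of~\cite{merge,nonideal} handle node imperfections that our model excludes, and Mergecast needs no ancillas at intermediate nodes.

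\section{Conclusions}

We compared end-to-end estimation of Pauli links with direct access to each link. For networks of large degree, the two are asymptotically equally precise when every set of intermediate nodes has fewer bits of error entropy than boundary links. If some set exceeds this limit by a constant factor, every protocol in our model loses a constant factor. Below the threshold, a single family of stabilizer probes approaches the optimum at all noise values, with guarantees that do not depend on the depth of the network.

\begin{thebibliography}{99}
\bibitem{multi} M. Guedes de Andrade et al., ``Quantum network tomography with multi-party state distribution,'' arXiv:2206.02920, 2022.
\bibitem{flip} M. Guedes de Andrade, J. Navas, I. Monta\~no, and D. Towsley, ``On the characterization of quantum flip stars with quantum network tomography,'' arXiv:2307.05854, 2023.
\bibitem{qnt} M. Guedes de Andrade, J. Navas, S. Guha, I. Monta\~no, M. Raymer, B. Smith, and D. Towsley, ``Quantum network tomography,'' arXiv:2405.11396, 2024.
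\bibitem{merge} X. Wang, M. Guedes de Andrade, G. Avis, Y.-Z. J. Chen, M. Hajiesmaili, and D. Towsley, ``Quantum network tomography for general topology with SPAM errors,'' arXiv:2511.01074, 2025.
\bibitem{free} M. Wang, X. Wang, M. Liu, and J. C. S. Lui, ``Freeriding on entanglement distillation to achieve quantum network tomography,'' arXiv:2612.00714, 2026.
\bibitem{monitor} A. K. Raghunadhan et al., ``Learnability, identifiability, and monitor placement in quantum network tomography,'' arXiv:2603.05777, 2026.
\bibitem{nonideal} A. K. Raghunadhan et al., ``Non-idealities and multiparameter estimation in quantum network tomography,'' arXiv:2612.22827, 2026.
\bibitem{coexist} X. Wang et al., ``Quantum-classical coexistence network tomography,'' arXiv:2608.09364, 2026.
\bibitem{bdsw} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, ``Mixed-state entanglement and quantum error correction,'' \emph{Phys. Rev. A}, vol. 54, p. 3824, 1996.
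\bibitem{rtn} P. Hayden, S. Nezami, X.-L. Qi, N. Thomas, M. Walter, and Z. Yang, ``Holographic duality from random tensor networks,'' \emph{J. High Energy Phys.}, no. 11, art. 009, 2016.
\bibitem{han} T. S. Han, ``Slepian-Wolf-Cover theorem for networks of channels,'' \emph{Inf. Control}, vol. 47, p. 67, 1980.
\bibitem{ho} T. Ho et al., ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, p. 4413, 2006.
\bibitem{wagner2} T. Wagner, H. Kampermann, D. Bru\ss, and M. Kliesch, ``Pauli channels can be estimated from syndrome measurements in quantum error correction,'' arXiv:2107.14252, 2021.
\bibitem{wagner1} T. Wagner, H. Kampermann, D. Bru\ss, and M. Kliesch, ``Optimal noise estimation from syndrome statistics of quantum codes,'' arXiv:2010.02243, 2020.
\bibitem{xiao} X. Xiao, D. Hangleiter, D. Bluvstein, M. D. Lukin, and M. J. Gullans, ``In-situ benchmarking of fault-tolerant quantum circuits. I. Clifford circuits,'' arXiv:2601.21472, 2026.
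\bibitem{zheng} H. Zheng et al., ``Efficient learning of logical noise from syndrome data,'' arXiv:2601.22286, 2026.
\bibitem{kp} A. A. Kovalev and L. P. Pryadko, ``Fault tolerance of quantum low-density parity check codes with sublinear distance scaling,'' \emph{Phys. Rev. A}, vol. 87, 020304(R), 2013.
\bibitem{vdb} J. van den Berg, ``A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet,'' \emph{Commun. Math. Phys.}, vol. 152, p. 161, 1993.
\bibitem{bb} G. Bowen and S. Bose, ``Teleportation as a depolarizing quantum channel, relative entropy, and classical capacity,'' \emph{Phys. Rev. Lett.}, vol. 87, 267901, 2001.
\bibitem{fi} A. Fujiwara and H. Imai, ``Quantum parameter estimation of a generalized Pauli channel,'' \emph{J. Phys. A}, vol. 36, p. 8093, 2003.
\bibitem{pl} S. Pirandola and C. Lupo, ``Ultimate precision of adaptive noise estimation,'' \emph{Phys. Rev. Lett.}, vol. 118, 100502, 2017.
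\bibitem{louis} T. A. Louis, ``Finding the observed information matrix when using the EM algorithm,'' \emph{J. R. Stat. Soc. B}, vol. 44, p. 226, 1982.
\bibitem{hss} B. Haeupler, B. Saha, and A. Srinivasan, ``New constructive aspects of the Lov\'asz local lemma,'' \emph{J. ACM}, vol. 58, no. 6, 2011.
\bibitem{gallager} R. G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, p. 3, 1965.
\bibitem{vdv} A. W. van der Vaart, \emph{Asymptotic Statistics}. Cambridge Univ. Press, 1998.
\bibitem{cleve} R. Cleve, W. van Dam, M. Nielsen, and A. Tapp, ``Quantum entanglement and the communication complexity of the inner product function,'' arXiv:quant-ph/9708019, 1997.
\bibitem{ns} T. Nishiyama and I. Sason, ``On relations between the relative entropy and $\chi^2$-divergence, generalizations and applications,'' arXiv:2004.11197, 2020.
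\bibitem{bc} S. L. Braunstein and C. M. Caves, ``Statistical distance and the geometry of quantum states,'' \emph{Phys. Rev. Lett.}, vol. 72, p. 3439, 1994.
\end{thebibliography}

\end{document}
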